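\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\I}{\mathbb{I}}
\begin{document}

\title{Optimal quantum violations of Leggett-Garg inequalities beyond the L\"uders bound for biased measurements and arbitrary channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leggett-Garg inequalities (LGIs) test macrorealism through correlations in time. For sharp dichotomic measurements the standard and third-order LGIs have the L\"uders bounds $3/2$ and $2$. Larger values have been reported for a damping channel, but with maps that do not compose into one evolution. We show that both bounds can be exceeded within one consistent evolution, by a qubit measured with a slightly biased two-outcome POVM and updated by the L\"uders rule. We then optimize over all two-outcome POVMs, dimensions and quantum channels, with or without memory. The two optimal values obey an exact finite-dimensional variational formula, and explicit certificates give $1.767<L_{\max}<1.775$ and $2.181<V_{\max}<2.185$. The standard optimum is exactly $11/7$ if the first outcome is certain, and the third-order optimum is exactly $17/8$ if the first measurement is sharp. For the $n$-time LGI the L\"uders bound $n\cos(\pi/n)$ is exceeded for every $n\geq3$, and the optimum is $n-\pi^2/(4n)+O(n^{-5/4})$. Its distance from the algebraic maximum is thus asymptotically half of that for sharp measurements.
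\end{abstract}

\maketitle

\section{Introduction}

According to macrorealism, a large object has definite properties whether or not anyone looks at it. Leggett and Garg \cite{lg85} made this view testable by means of two assumptions.

\emph{Macrorealism per se:} At each time the system occupies exactly one of its macroscopically distinct states.

\emph{Non-invasive measurability:} That state can be read out with no influence on it or on the later evolution.

Let a quantity with outcomes $m_i=\pm1$ be measured at some of the times $t_1<t_2<\dots<t_n$. We write $\langle M_iM_j\rangle$ for the mean of $m_im_j$ in runs where only $t_i$ and $t_j$ are probed, and similarly for one or three times. The assumptions imply the standard Leggett-Garg inequality (LGI), the third-order LGI \cite{pan18} and the $n$-time LGI \cite{emary14},
\begin{align}
L&=-\langle M_1M_2\rangle+\langle M_2M_3\rangle+\langle M_1M_3\rangle\leq1,\\
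V&=\langle M_1M_2M_3\rangle+\langle M_1M_3\rangle-\langle M_2\rangle\leq1,\\
K_n&=\sum_{i=1}^{n-1}\langle M_iM_{i+1}\rangle-\langle M_1M_n\rangle\leq n-2 .
\end{align}
Quantum mechanics violates all three. For sharp dichotomic measurements one has $L\leq3/2$ and $K_n\leq n\cos(\pi/n)$ in every dimension \cite{budroni13}, and the largest qubit value of $V$ is $2$ \cite{kp21}. These are called L\"uders bounds or temporal Tsirelson bounds.

Several ways past these bounds have been proposed. Budroni and Emary \cite{budroni14} resolve more than two outcomes and bin them afterwards. Karthik \emph{et al.} \cite{karthik} use $PT$-symmetric evolution, which needs a nonlinear renormalization of the state. Chatterjee \emph{et al.} \cite{chatterjee} use superposed unitaries. It has since been pointed out \cite{wojcik,baranwal} that in the last proposal the evolution from $t_1$ to $t_3$ is not the product of the two shorter ones, and Ref.~\cite{baranwal} argues that the first also leaves the usual LG framework. Studies of decoherence and divisible channels \cite{emary13,le17,ghosh} found no excess over the sharp bounds. If the state update is left completely free, the bounds become trivial \cite{vitagliano}.

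The work closest to ours is that of Kumari and Pan \cite{kp21}. They consider a qubit measured by a possibly biased positive operator-valued measure (POVM) with the L\"uders (square-root) update, a model also studied in \cite{swati17,das}. For unitary dynamics they report that bias does not raise the optimal values. For the generalized amplitude damping (GAD) channel they report $L=V=3$, with damping parameters $\gamma_{12}=1$ and $\gamma_{23}=\gamma_{13}=0$ for the three intervals. However, GAD channels at one temperature compose as
\begin{equation}
\label{compose}
1-\gamma_{13}=(1-\gamma_{12})(1-\gamma_{23}),
\end{equation}
so the objection of \cite{wojcik,baranwal} applies to this choice too. It remains to decide whether this measurement model can exceed the L\"uders bounds when all runs share one evolution and, if so, by how much.

In this work we answer both questions, for every dimension and every channel. The bounds are exceeded, and the cause lies in the POVM and not in the damping. Table~\ref{tab} lists the optimal values. The semidefinite method of \cite{budroni13} assumes projective measurements and does not give these values. We use the fact that the first measurement enters only through two vectors, whose possible values can be described exactly.

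\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{lcc}
Expression & Sharp measurements & Two-outcome POVMs (this work)\\
\hline
$L$ & $3/2$ & Eq.~(\ref{var}); between $1.767$ and $1.775$\\
$L$, first outcome certain & $3/2$ & $11/7$\\
$V$ & $2$ & Eq.~(\ref{var}); between $2.181$ and $2.185$\\
$V$, first measurement sharp & $2$ & $17/8$\\
$K_n$ & $n-\pi^2/(2n)+O(n^{-3})$ & $n-\pi^2/(4n)+O(n^{-5/4})$
\end{tabular}
\end{ruledtabular}
\caption{Optimal values under the L\"uders update, over all dimensions, states and channels.}
\label{tab}
\end{table}

The plan of the paper is the following. Sec.~II sets up the model. Sec.~III shows that no channel helps an unbiased measurement, while a small bias breaks both L\"uders bounds. Sec.~IV gives the optimal standard and third-order violations, and Sec.~V treats the $n$-time LGI. Sec.~VI discusses the results. The longer calculations are in the Appendices.

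\section{Preliminaries}

\subsection{Sequential measurement and evolution under an arbitrary quantum channel}

The measurement is a POVM $\{M^+,M^-\}$ on a system of any dimension, with the L\"uders update $\rho\mapsto\sqrt{M^\pm}\rho\sqrt{M^\pm}$. Between measurements, system and environment evolve by joint unitaries that are the same in all runs. By the Stinespring dilation this covers every sequence of quantum channels. It also covers environments with memory and initial correlations.

Let $\psi$ be a purification of the joint state at $t_1$, and write $\langle X\rangle=\langle\psi|X|\psi\rangle$ for an operator $X$. If $U_i$ is the evolution from $t_1$ to $t_i$, the Kraus operators in the Heisenberg picture are
\begin{equation}
c_i=U_i^\dagger(\sqrt{M^+}\otimes\I)U_i,\qquad s_i=U_i^\dagger(\sqrt{M^-}\otimes\I)U_i .
\end{equation}
They are positive and satisfy $c_i^2+s_i^2=\I$. For example, the outcomes $m_i=+1$ and $m_j=-1$ occur with probability $\|s_jc_i\psi\|^2$.

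Conversely, any positive operators with $c_i^2+s_i^2=\I$ arise from one fixed POVM. It suffices to add a clock register that advances between measurements and to take $M^+=\sum_ic_i^2\otimes|i\rangle\langle i|$. We may therefore choose the pairs $(c_i,s_i)$ independently. The suprema over all these models are denoted by $L_{\max}$, $V_{\max}$ and $K_n^{\max}$.

\subsection{Vector form of the correlation functions}

We define
\begin{equation}
a_i=c_i-s_i,\qquad b_i=c_i+s_i,\qquad A_i=c_i^2-s_i^2=a_ib_i .
\end{equation}
For each $i$ these operators commute, with $a_i^2+b_i^2=2\I$ and $\I\leq b_i\leq\sqrt2\,\I$. The measurement is sharp exactly when $b_i=\I$. In terms of
\begin{equation}
\Phi_i(X)=c_iXc_i-s_iXs_i=\tfrac12(a_iXb_i+b_iXa_i),
\end{equation}
the correlations are $\langle M_iM_j\rangle=\langle\Phi_i(A_j)\rangle$ for $i<j$ and $\langle M_1M_2M_3\rangle=\langle\Phi_1(\Phi_2(A_3))\rangle$. Introducing the vectors
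\begin{equation}
x_i=a_i\psi,\qquad y_i=b_i\psi,\qquad r_i=y_i-\psi,
\end{equation}
we obtain
\begin{equation}
\label{corr}
\langle M_iM_j\rangle=\re\langle x_i|A_j|y_i\rangle,\qquad
\langle M_1M_2M_3\rangle=\re\langle x_1|\Phi_2(A_3)|y_1\rangle .
\end{equation}
The properties of $a_i$ and $b_i$ give
\begin{equation}
\label{con}
\|x_i\|^2+\|y_i\|^2=2,\qquad \re\langle y_i-\psi|\sqrt2\psi-y_i\rangle\geq0 .
\end{equation}
Throughout, $\kappa=\sqrt2-1$.

To construct measurements, let $B$ be a real symmetric $N\times N$ matrix with $\I\leq B\leq\sqrt2\,\I$, let $D=(2\I-B^2)^{1/2}$, and let $O$ be orthogonal. The block matrices
\begin{equation}
\label{block}
a=\begin{pmatrix}0&DO^T\\ OD&0\end{pmatrix},\qquad
b=\begin{pmatrix}B&0\\0&OBO^T\end{pmatrix}
\end{equation}
commute and satisfy $a^2+b^2=2\I$ and $\pm a\leq\I\leq b$. Hence $c=(b+a)/2$ and $s=(b-a)/2$ are the Kraus operators of a L\"uders measurement.

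\section{Violation of LGIs for unbiased and weakly biased measurements}

\subsection{Unbiased measurement}

Let $A_i=\eta Z_i$ with $Z_i^2=\I$ and sharpness $0\leq\eta\leq1$. For every dimension and every channel,
\begin{equation}
\label{unb}
L\leq\tfrac32\eta^2,\qquad V\leq\eta+\eta^2 .
\end{equation}

In this case $b_i$ is a multiple of $\I$, so $\Phi_i(X)=\eta\{Z_i,X\}/2$. The known sum-of-squares argument (see \cite{majidy,baranwal}) applies on the dilated space and gives $2L=\eta^2[3-\|(Z_1+Z_2-Z_3)\psi\|^2]$.

For $V$, first take $\eta=1$ and let $\Pi_\pm=(\I\pm Z_2)/2$. From Eq.~(\ref{corr}),
\begin{align}
V+\langle Z_2\rangle&=\re\langle\Pi_+x_1|Z_3|(2\Pi_++\Pi_-)\psi\rangle+\re\langle\Pi_-x_1|Z_3|\Pi_+\psi\rangle\nonumber\\
&\leq\tfrac12\big(1+5\langle\Pi_+\rangle+\langle\Pi_-\rangle\big)=2+\langle Z_2\rangle .
\end{align}
For general $\eta$, let $V^0$ and $C^0$ be the sharp values of $V$ and $\langle M_1M_3\rangle$. Then
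\begin{equation}
V=\eta^3V^0+(\eta^2-\eta^3)(C^0-\langle Z_2\rangle)-(\eta-\eta^2)\langle Z_2\rangle\leq\eta+\eta^2 .
\end{equation}

Thus no channel lowers the violation thresholds $\eta=\sqrt{2/3}$ and $\eta=(\sqrt5-1)/2$ of unitary dynamics. The value $3$ and the thresholds $0.58$ and $0.55$ of Ref.~\cite{kp21} rely on abandoning Eq.~(\ref{compose}), and an environment with memory cannot restore them.

\subsection{Biased measurement on a qubit}

We next take the biased POVM of Ref.~\cite{kp21} with biasedness $1-\eta$. Writing $\eta=1-\epsilon^2$, it reads $M^+=\diag(1,\epsilon^2)$ and $M^-=\diag(0,\eta)$. This detector misreads one of the two levels with probability $\epsilon^2$. Under unitary dynamics $A_i=\epsilon^2\I+\eta Z_i$, where $Z_i$ is the evolved Pauli observable. Direct multiplication gives
\begin{equation}
\label{rules}
\Phi_i(\I)=A_i,\qquad\Phi_i(Z_i)=\eta\I+\epsilon^2Z_i,\qquad\Phi_i(X)=\epsilon X\quad\text{if }\{X,Z_i\}=0 .
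\end{equation}

Let $\psi$ be the $+1$ eigenstate of $\sigma_x$. For $Z_2=\sigma_z$, $Z_3=(\sigma_z+\sqrt3\sigma_x)/2$ and $Z_1=Z_3-Z_2$, Eq.~(\ref{rules}) yields
\begin{equation}
\label{Lq}
L=\tfrac32\eta^2+\tfrac{\sqrt3}{2}\eta\epsilon(1+\epsilon)+\epsilon^4=\tfrac32+\tfrac{\sqrt3}{2}\epsilon+O(\epsilon^2).
\end{equation}
For $Z_1=Z_3=\sigma_z$ and $Z_2=-\sigma_x$ it yields
\begin{equation}
\label{Vq}
V=\eta^2(1+\epsilon)+\eta(1-\epsilon^3)-\epsilon^2+\epsilon^4+\epsilon^6=2+\epsilon+O(\epsilon^2).
\end{equation}
Both settings are produced by precession about one fixed axis. At $\eta=0.99$ we have $L>1.56$ and $V>2.05$, so both L\"uders bounds are exceeded. By continuity this remains true when a weak GAD channel acts in each interval, now in agreement with Eq.~(\ref{compose}).

The reason is that the coherence surviving the measurement is of order $\epsilon$, while the loss of contrast is of order $\epsilon^2$. Terms proportional to $\sqrt{1-\eta}$ already appear in the formulas of \cite{swati17,kp21}. Equations~(\ref{Lq}) and (\ref{Vq}) show that they move the optimum away from $\eta=1$.

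\section{Optimal violation of LGIs: Arbitrary POVMs and quantum channels}

\subsection{Exact formula for the optimal values}

For $\theta\in[0,\pi/2]$ put $c=\cos\theta$, $s=\sin\theta$, $a=c-s$ and $b=c+s$. For real numbers $p,x,y$ define a number $\ell$ and two columns $u,v$ by
\begin{align}
\text{for }L:&\quad \ell=-abxy,\quad u=(x,\,ap)^T,\quad v=(y,\,bp)^T,\\
\text{for }V:&\quad \ell=-abp^2,\quad u=(x,\,cx,\,-sx)^T,\quad v=(y,\,cy,\,sy)^T .
\end{align}
Let $h_1=2p^2-x^2-y^2$ and $h_2=(y-p)(\sqrt2p-y)$. For a real positive definite matrix $W$, of size two for $L$ and three for $V$, set
\begin{equation}
\Lambda(\theta,p,x,y)=\ell+\tfrac12\big(u^TW^{-1}u+v^TWv\big)+\mu h_1+\nu h_2 .
\end{equation}
Our central result is that, for $S=L$ and for $S=V$,
\begin{equation}
\label{var}
S_{\max}=\inf_{W>0,\ \mu\in\mathbb R,\ \nu\geq0}\ \sup_{\theta,x,y}\Lambda(\theta,1,x,y).
\end{equation}

We prove the inequality ``$\leq$'' here. Fix $W,\mu,\nu$ and suppose that the supremum $\lambda$ is finite. By homogeneity and continuity, $\lambda p^2-\Lambda$ is a positive semidefinite quadratic form in $(p,x,y)$ for every $\theta$. By the spectral theorem it stays nonnegative when $c,s$ are replaced by the commuting operators $c_2,s_2$ and $p,x,y$ by the vectors $\psi,x_1,y_1$, with products read as real parts of inner products.

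After this replacement, Eq.~(\ref{con}) says $h_1=0$ and $h_2\geq0$. The entries $u_k,v_k$ become vectors, and Eq.~(\ref{corr}) becomes
\begin{equation}
\label{Sform}
S=\ell+\sum_k\re\langle u_k|A_3|v_k\rangle .
\end{equation}
The sum is unchanged under $u\mapsto W^{-1/2}u$, $v\mapsto W^{1/2}v$. Since $\|A_3\|\leq1$, it is at most $\tfrac12(u^TW^{-1}u+v^TWv)$. Therefore $S\leq\Lambda\leq\lambda$.

For the converse, consider a list of $N$ quadruples $(\theta,p,x,y)$. Bold letters denote the corresponding vectors in $\mathbb R^N$, and $\Sigma$ denotes the sum over the list. We call the list \emph{admissible} if $\Sigma p^2=1$, $\Sigma h_1=0$ and $\Sigma h_2\geq0$. Appendix~A shows that every admissible list gives a quantum model with
\begin{equation}
\label{primal}
S=\Sigma\ell+\Big\|\sum_k\mathbf u_k\mathbf v_k^T\Big\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm, and that these values approach the right-hand side of Eq.~(\ref{var}).

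\subsection{Quantum violation of standard LGI}

Any choice of $(W,\mu,\nu)$ gives an upper bound, and any admissible list gives a lower bound. The explicit choices in Appendix~B prove
\begin{equation}
\label{Lmax}
1.767<L_{\max}<1.775 .
\end{equation}

In many experiments the first measurement serves as a preparation, so that its outcome is certain. For such tests the optimum has a closed form,
\begin{equation}
\label{117}
L\leq\frac{11}{7},
\end{equation}
and a qubit attains it.

Since $L$ is unchanged when all outcomes are reversed, we may assume $m_1=+1$. Then $x_1=y_1=\psi$ and
\begin{equation}
L=-\langle A_2\rangle+\Tr(A_3X),\qquad X=|\psi\rangle\langle\psi|+c_2|\psi\rangle\langle\psi|c_2-s_2|\psi\rangle\langle\psi|s_2 .
\end{equation}
The operator $X$ has trace $1+\langle A_2\rangle$ and at most one negative eigenvalue. If it has none, $L\leq1$. Otherwise let that eigenvalue be $-\omega$, with unit eigenvector $\phi$. Then $L\leq-\langle A_2\rangle+\|X\|_1=1+2\omega$. With the shorthand $[Y]=|\langle\phi|Y|\psi\rangle|$ we have $\omega=[s_2]^2-[c_2]^2-[\I]^2$.

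On $[0,\pi/2]$ the function $\sqrt{24}\sin\theta+\cos\theta$ takes values in $[1,5]$. Hence $\|\sqrt{24}\,s_2+c_2-3\I\|\leq2$, and the Cauchy-Schwarz inequality gives
\begin{equation}
24[s_2]^2\leq\big(2+[c_2]+3[\I]\big)^2\leq(14+1+9)\big(\tfrac27+[c_2]^2+[\I]^2\big).
\end{equation}
So $\omega\leq2/7$, which proves Eq.~(\ref{117}).

For equality take $\psi=(\sqrt2,\sqrt5)^T/\sqrt7$, $A_1=2|\psi\rangle\langle\psi|-\I$ and $c_2=\diag(1,1/5)$. Then $X$ has eigenvalues $32/35$ and $-2/7$, and $A_3=\mathrm{sgn}X$ gives $L=11/7$. Equivalently, the two-time LGI $1+\langle M_2\rangle-\langle M_3\rangle-\langle M_2M_3\rangle\geq0$ has the exact quantum minimum $-4/7$, compared with $-1/2$ for sharp measurements \cite{majidy}.

\subsection{Quantum violation of third-order LGI}

For $V$ it is convenient to specify $W$ by a factorization. With $\tau=\tan(\theta/2)\in[0,1]$, and primes referring to a second angle $\theta'$,
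\begin{equation}
\label{kernel}
1+cc'-ss'=\frac{(1+c)(1-\tau\tau')^2}{1+\tau'^2}.
\end{equation}
Suppose that $(1-\tau\tau')^2=\sum_{k=1}^3f_k(\tau)g_k(\tau')$, with polynomials of degree at most two, and put
\begin{equation}
F=(1+c)^2\sum_kf_k(\tau)^2,\qquad G=(1+\tau^2)^{-2}\sum_kg_k(\tau)^2 .
\end{equation}
The column $(1+c)f$ equals $T(1,c,s)^T$ for a constant matrix $T$. By Eq.~(\ref{kernel}), $T$ is invertible and $g/(1+\tau^2)=(T^T)^{-1}(1,c,-s)^T$. For $\mu>0$ the choice $W=T^TT/(2\mu)$ therefore gives
\begin{equation}
\label{FG}
\tfrac12\big(u^TW^{-1}u+v^TWv\big)=\mu Gx^2+\frac{Fy^2}{4\mu}.
\end{equation}
Appendix~C gives a factorization and an admissible list that prove
\begin{equation}
\label{Vmax}
2.181<V_{\max}<2.185 .
\end{equation}

If the first measurement is sharp and the other two are arbitrary, the optimum again has a closed form,
\begin{equation}
\label{178}
V\leq\frac{17}{8},
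\end{equation}
and a qubit attains it.

To prove this, put $\tau_0=\sqrt{3/5}$ and $w=1-\tau_0\tau\in[0,1]$, and use the factorization
\begin{equation}
f=\Big(1,\ \frac{\tau_0-\tau}{\sqrt2},\ \sqrt{\tfrac23}\,(\tau_0-\tau)^2\Big),\qquad
g=\Big(w^2,\ 2\sqrt2\,\tau w,\ \sqrt{\tfrac32}\,\tau^2\Big).
\end{equation}
We have $7\tau^2w^2=\frac{35}{3}w^2(1-w)^2\leq3w(1-w)\leq1-w^4$ and $\tau^2w^2+\frac32\tau^4\leq2\tau^2+\tau^4$. Adding these shows $G\leq1$. Next, $\frac12+\frac23(\tau-\tau_0)^2\leq\frac9{10}<\frac{25}{16}(\tau+\tau_0)^2$, so
\begin{equation}
F\leq(1+c)^2\big[1+\tfrac{25}{16}(\tau^2-\tau_0^2)^2\big]=(1+c)^2+\big(\tfrac12-2c\big)^2=\tfrac54+5c^2 .
\end{equation}
A sharp first measurement has $y_1=\psi$ and $\|x_1\|=1$. Equations~(\ref{Sform}) and (\ref{FG}) with $\mu=5/8$ now give
\begin{equation}
V\leq1-2\langle c_2^2\rangle+\tfrac58+\tfrac25\big(\tfrac54+5\langle c_2^2\rangle\big)=\tfrac{17}{8}.
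\end{equation}

For equality take $\psi=(0,1)^T$, $A_1=A_3=\sigma_x$ and $c_2=\diag(1,1/4)$. Then $\langle M_1M_2M_3\rangle=1/4$, $\langle M_1M_3\rangle=1$ and $\langle M_2\rangle=-7/8$.

\section{Violation of the $n$-time LGI}

In this section we show that
\begin{equation}
\label{Kmax}
K_n^{\max}>n\cos\frac\pi n\quad(n\geq3),\qquad K_n^{\max}=n-\frac{\pi^2}{4n}+O(n^{-5/4}).
\end{equation}

\subsection{Quantum violation in a four-level system}

For $0<z<1$ use Eq.~(\ref{block}) with $B=\diag(1,\sqrt{1+z})$. At time $t_i$ let $O=O_i$ be the clockwise rotation by $i\pi/n$. Take $\psi=\mathbf p\oplus0$ with $\mathbf p=(\sqrt{1-z},\sqrt z)^T$. This is one fixed POVM on a four-level system, with the same unitary in each interval and a stationary initial state. For $\varphi=(j-i)\pi/n$, Eq.~(\ref{corr}) gives
\begin{equation}
\langle M_iM_j\rangle=(O_iD\mathbf p)\cdot(O_jDB^2\mathbf p)=(1-z^3)\cos\varphi+(1-z)z^{3/2}\sin\varphi .
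\end{equation}
Consequently
\begin{equation}
K_n=n(1-z^3)\cos\frac\pi n+(n-2)(1-z)z^{3/2}\sin\frac\pi n .
\end{equation}
For each $n\geq3$ this exceeds $n\cos(\pi/n)$ when $z$ is small. For $z^{3/2}=\pi/(2n)$ it equals $n-\pi^2/(4n)+O(n^{-5/3})$.

\subsection{Upper bound for arbitrary POVMs and channels}

Write $\rho_i=\|r_i\|$. For $i<j$ and $e=1-\langle M_iM_j\rangle$ we first establish
\begin{align}
\|x_j-x_i\|^2&\leq4e+4\rho_i^2-4\rho_j^2,\label{step1}\\
\rho_j^2&\leq e+\tfrac12\rho_i^2.\label{step2}
\end{align}
Both use the identity $2e=\|x_i\|^2+\|y_i\|^2-2\re\langle x_i|A_j|y_i\rangle$.

By the spectral argument of Sec.~IV\,A, applied now to $c_j,s_j$, Eq.~(\ref{step1}) follows if the scalar form
\begin{align}
&2x^2+2y^2-4abxy+4(y-p)^2-4(b-1)^2p^2-(ap-x)^2\nonumber\\
&\quad=[x-a(2by-p)]^2+2\big[(3-2a^2b^2)y^2-2(2-a^2b)yp+(b^2-2d^2)p^2\big]
\end{align}
is nonnegative, where $d=b-1\in[0,\kappa]$ and $a^2=2-b^2$. The last bracket has a positive $y^2$ coefficient and determinant
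\begin{equation}
(1+8d^2+8d^3+2d^4)(1+2d-d^2)-(1+d+3d^2+d^3)^2=d^3(16-d-10d^2-3d^3)\geq0 .
\end{equation}
This proves Eq.~(\ref{step1}).

For Eq.~(\ref{step2}), note that $2e=\|x_i-A_jy_i\|^2+\langle y_i|\I-A_j^2|y_i\rangle$ and $\I-A_j^2=(b_j^2-\I)^2\geq4(b_j-\I)^2$. Since $r_j=(b_j-\I)(y_i-r_i)$, we get $\rho_j\leq\sqrt{e/2}+\kappa\rho_i$. Squaring and using $2\kappa^2<1/2$ gives the claim.

Now let $e_i=1-\langle M_iM_{i+1}\rangle$ for $i<n$ and $e_n=1+\langle M_1M_n\rangle$, so that $\Delta=n-K_n=\sum_ie_i$. We may assume $\Delta\leq\pi^2/(4n)$, since otherwise there is nothing to prove. All implied constants below are absolute. The last measurement enters $K_n$ only linearly, through $A_n$, so we may take it to be sharp. Then $\|x_n\|=1$.

For $i<n$ put $w_i=1-\|x_i\|^2=\|y_i\|^2-1\geq0$. From $1-e_i\leq\|x_i\|\|y_i\|=(1-w_i^2)^{1/2}$ we get $w_i\leq\sqrt{2\Delta}$. Also $\rho_i^2\leq w_i$, because $(b-1)^2\leq b^2-1$. Thus
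\begin{equation}
\label{norms}
\|x_i\|=1-O(n^{-1/2}),\qquad\rho_1=O(n^{-1/4}).
\end{equation}

Iterating Eq.~(\ref{step2}) gives $\rho_i^2\leq2^{1-i}\rho_1^2+\zeta_i$, where $\zeta_1=0$ and $\zeta_{i+1}=e_i+\zeta_i/2$. Since $\sum_i\zeta_i\leq2\Delta$, for large $n$ there is an index $m$ with $\sqrt n\leq m\leq3\sqrt n$ and $\rho_m^2=O(n^{-3/2})$.

Let $\delta_i=\|x_{i+1}-x_i\|$. By Eq.~(\ref{step1}), $\delta_i\leq2\sqrt{e_i+\zeta_i}+2^{(3-i)/2}\rho_1$, and hence
\begin{equation}
\|x_m-x_1\|\leq2\sqrt{3m\Delta}+O(\rho_1)=O(n^{-1/4}).
\end{equation}
Applying Eq.~(\ref{step1}) to the pair $(1,n)$, with the last outcome reversed, gives $\|x_n+x_1\|=O(n^{-1/4})$. The angle between $x_m$ and $x_n$, defined by the real part of the inner product, is therefore $\pi-O(n^{-1/4})$.

Summing Eq.~(\ref{step1}) along the rest of the chain, the $\rho$ terms telescope:
\begin{equation}
\label{tele}
\sum_{i=m}^{n-1}\delta_i^2\leq4\Delta+O(n^{-3/2}).
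\end{equation}
Let $\vartheta_i$ be the angle between $x_i$ and $x_{i+1}$. We have $\delta_i\geq2(\|x_i\|\|x_{i+1}\|)^{1/2}\sin(\vartheta_i/2)$, and $\delta_i=O(n^{-1/2})$ for $i\geq m$. With Eq.~(\ref{norms}) this gives $\delta_i\geq[1-O(n^{-1/2})]\vartheta_i$. The triangle inequality for angles then yields $\sum_{i\geq m}\delta_i\geq\pi-O(n^{-1/4})$.

By the Cauchy-Schwarz inequality, the left side of Eq.~(\ref{tele}) is at least $\pi^2/n-O(n^{-5/4})$. Hence $\Delta\geq\pi^2/(4n)-O(n^{-5/4})$, which completes the proof of Eq.~(\ref{Kmax}).

\section{Discussion}

We have found how strongly LGIs can be violated by two-outcome POVMs with the L\"uders update, for every dimension and every channel. The L\"uders bounds are exceeded with one initial state, one POVM and one linear, trace-preserving evolution, and without postselection. The optimal standard and third-order values are $1.77$ and $2.18$ to two decimals. Equation~(\ref{var}) determines them exactly, although we have not found closed forms for them. We have also not determined the smallest dimension in which they are reached. The algebraic maximum $3$ is excluded for every channel.

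These results bear on the reading of experiments. A readout bias of one percent can already give $L>1.56$, so a modest excess over $3/2$ is not by itself evidence of unusual dynamics or of additional resolved levels. In contrast, $L\geq1.775$ or $V\geq2.185$ rules out every model with a common quantum evolution and two-outcome L\"uders measurements, whatever its dimension, noise or detector calibration. Like other LGI violations, those found here involve measurement disturbance, and they do not close the clumsiness loophole \cite{wilde}.

\appendix

\section{Attainability of the variational formula}

\emph{Realization of a list.} Take an admissible list and let $\mathbf r=\mathbf y-\mathbf p$. The condition $\Sigma h_2\geq0$ reads $\|\mathbf r\|^2\leq\kappa\,\mathbf r\cdot\mathbf p$. Put $B=\I+\mathbf r\mathbf r^T/(\mathbf r\cdot\mathbf p)$, or $B=\I$ if $\mathbf r=0$. Then $\I\leq B\leq\sqrt2\,\I$ and $B\mathbf p=\mathbf y$. The condition $\Sigma h_1=0$ gives $\|D\mathbf p\|=\|\mathbf x\|$, so $OD\mathbf p=\mathbf x$ for some orthogonal $O$. With $\psi=\mathbf p\oplus0$, Eq.~(\ref{block}) defines a first measurement with $x_1=0\oplus\mathbf x$ and $y_1=\mathbf y\oplus0$.

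For the second measurement take $b_2=\I\otimes\diag(\mathbf b)$, where the first factor labels the two blocks. Take $a_2=\sigma_x\otimes\diag(\mathbf a)$ for $L$ and $a_2=\I\otimes\diag(\mathbf a)$ for $V$. In both cases the first term of Eq.~(\ref{Sform}) is $\Sigma\ell$, while $u_k=0\oplus\mathbf u_k$ and $v_k=\mathbf v_k\oplus0$. Finally take $A_3=\big(\begin{smallmatrix}0&R^T\\R&0\end{smallmatrix}\big)$ with $R$ orthogonal. Maximizing $\sum_k\mathbf u_k^TR\mathbf v_k$ over $R$ gives Eq.~(\ref{primal}).

\emph{Trace norm.} Let $E_u,E_v$ be the matrices with columns $\mathbf u_k,\mathbf v_k$, and let $\Gamma_u=E_u^TE_u$ and $\Gamma_v=E_v^TE_v$. We use a form of Alberti's expression for the fidelity \cite{alberti},
\begin{equation}
\label{alb}
\|E_uE_v^T\|_1=\|\Gamma_u^{1/2}\Gamma_v^{1/2}\|_1=\inf_{W>0}\tfrac12\Tr\big(W^{-1}\Gamma_u+W\Gamma_v\big).
\end{equation}
The first equality follows from the polar decomposition. In the second, ``$\leq$'' is the Cauchy-Schwarz inequality. For invertible $\Gamma_u,\Gamma_v$, equality holds at the positive solution of $W\Gamma_vW=\Gamma_u$. The singular case follows by adding a small multiple of $\I$ to both matrices.

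\emph{Duality.} The data $(\Sigma\ell,\Gamma_u,\Gamma_v,\Sigma h_1,\Sigma h_2)$ of lists with $\Sigma p^2=1$ form a convex set. Indeed, two lists can be concatenated after multiplying their entries $p,x,y$ by the square roots of the mixing weights. The data of admissible lists form a bounded convex subset. The value (\ref{primal}) is continuous in the data, so its supremum is unchanged on passing to the compact closure.

The function $J=\Sigma\ell+\frac12\Tr(W^{-1}\Gamma_u+W\Gamma_v)$ is continuous, affine in the data and convex in $W$. For such a function on a product of convex sets, one of them compact, the minimax theorem \cite{sion} allows the supremum and infimum to be exchanged. Thus
\begin{equation}
S_{\max}\geq\sup_{\rm admissible}\ \inf_WJ=\inf_W\ \sup_{\rm admissible}J .
\end{equation}

For a list with one entry and $p=1$, the map $(x,y)\mapsto(h_1,h_2)$ vanishes at $(1,1)$ and has a nonsingular Jacobian there. So the origin is an interior point of the set of pairs $(\Sigma h_1,\Sigma h_2)$, and Lagrange duality holds without a gap \cite{rock}. For each $W$,
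\begin{equation}
\sup_{\rm admissible}J=\inf_{\mu\in\mathbb R,\ \nu\geq0}\ \sup_{\Sigma p^2=1}\Sigma\Lambda\ \geq\inf_{\mu\in\mathbb R,\ \nu\geq0}\ \sup_{\theta,x,y}\Lambda(\theta,1,x,y).
\end{equation}
This completes the proof of Eq.~(\ref{var}).

\section{Bounds for the standard LGI}

\emph{Lower bound.} Take $N=3$, $\mathbf a=(1,\sqrt{5/6},0)$, $\mathbf b=(1,\sqrt{7/6},\sqrt2)$ and
\begin{equation}
\mathbf p=\frac{(6,3,\sqrt5)}{\sqrt{50}},\qquad
\mathbf y=\mathbf p+\frac{2\kappa}{9}\frac{(3,14,-2\sqrt5)}{\sqrt{50}},\qquad
\mathbf x=\Big(0,-\frac{\sqrt7}{3},0\Big).
\end{equation}
Here $\mathbf r\cdot\mathbf p=2\kappa/9$, $\|\mathbf r\|^2=2\kappa^2/9$ and $\|\mathbf y\|^2=11/9$, so the list is admissible. One finds $\Sigma\ell=0.5274\ldots$ and
\begin{equation}
\Gamma_u=\begin{pmatrix}7/9&-\sqrt{7/60}\\-\sqrt{7/60}&87/100\end{pmatrix},\qquad
\Gamma_v=\begin{pmatrix}11/9&1.146460\ldots\\1.146460\ldots&113/100\end{pmatrix}.
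\end{equation}
For two columns the trace norm in Eq.~(\ref{alb}) equals $[\Tr\,\Gamma_u\Gamma_v+2(\det\Gamma_u\det\Gamma_v)^{1/2}]^{1/2}$, which is $1.2398\ldots$. Hence $L>1.767$.

\emph{Upper bound.} Take $\mu=887/1200$, $\nu=7/2$ and the matrix $W$ for which, at $p=1$,
\begin{equation}
v^TWv=3\big(y-\tfrac9{10}b\big)^2+\tfrac67b^2,\qquad u^TW^{-1}u=\tfrac13x^2+\tfrac76\big(\tfrac9{10}x+a\big)^2 .
\end{equation}
The terms of $\Lambda$ that contain $x$ satisfy
\begin{equation}
-\tfrac1{10}x^2-ax\big(by-\tfrac{21}{20}\big)\leq\tfrac52a^2\big(by-\tfrac{21}{20}\big)^2 .
\end{equation}
Substituting $y=1+r$, $b=1+d$ and $a^2=1-2d-d^2$, with $0\leq d\leq\kappa$, gives $1.775-\Lambda\geq R_2r^2-R_1r+R_0$, where
\begin{align}
R_2&=\tfrac{287}{1200}+10d^2+10d^3+\tfrac52d^4,\nonumber\\
R_1&=\tfrac72\kappa-\tfrac{857}{600}+\tfrac{51}{20}d-\tfrac{17}{4}d^2-\tfrac{59}{4}d^3-5d^4,\\
R_0&=\tfrac{3}{1120}+\tfrac{7073}{8400}d-\tfrac{68107}{16800}d^2+\tfrac{19}{4}d^3+\tfrac52d^4 .\nonumber
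\end{align}
In $4R_2R_0-R_1^2$ the terms in $d^7$ and $d^8$ cancel. Rounding the other coefficients downward,
\begin{equation}
4R_2R_0-R_1^2\geq0.002+d\,q(d),\qquad q(d)=0.69-10.1d+60.6d^2-68.7d^3-63.7d^4-10.7d^5 .
\end{equation}

For $d\leq1/4$ we have $q\geq0.69-10.1d+39d^2$, which is positive because its discriminant is negative. On $[1/4,\kappa]$ we have $q''=121.2-412.2d-764.4d^2-214d^3<0$. Since $q(1/4)>0$ and $q(\kappa)>0.015$, concavity gives $q>0$ there too. Thus $\sup\Lambda<1.775$, and Eq.~(\ref{Lmax}) follows.

\section{Bounds for the third-order LGI}

\emph{Lower bound.} Take $N=3$, $\mathbf c=(1,1/5,1/2)$ and
\begin{equation}
\mathbf p=\frac{(1,5,0)}{\sqrt{26}},\qquad
\mathbf y=\mathbf p+\frac{5\kappa}{13}\frac{(5,1,0)}{\sqrt{26}},\qquad
\mathbf x=\frac{12}{13}\frac{(4,0,1)}{\sqrt{17}} .
\end{equation}
Here $\mathbf r\cdot\mathbf p=25\kappa/169$, $\|\mathbf r\|^2=25\kappa^2/169$ and $\|\mathbf y\|^2=194/169$, so the list is admissible. We have $\Sigma\ell=11/13$. The $(j,l)$ entry of the matrix in Eq.~(\ref{primal}) is $(\mathbf x)_j(\mathbf y)_l[1+\cos(\theta_j+\theta_l)]$. Its nonzero block is
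\begin{equation}
\frac{12}{13\sqrt{442}}\begin{pmatrix}14.3725\ldots&24.7647\ldots\\2.6948\ldots&1.2974\ldots\end{pmatrix},
\end{equation}
with trace norm $1.3353\ldots$. Hence $V>2.181$.

\emph{Upper bound.} Take $\mu=4/5$, $\nu=11/5$ and
\begin{equation}
f=\Big(1,\ \sqrt{\tfrac3{26}}\big(\tfrac54-2\tau\big),\ \tau^2-\tau+\tfrac18\Big),\qquad
g=\Big(1-\tfrac54\tau+\tfrac12\tau^2,\ \sqrt{\tfrac{26}3}\,\tau\big(1-\tfrac\tau2\big),\ \tau^2\Big).
\end{equation}
Expansion confirms $\sum_kf_k(\tau)g_k(\tau')=(1-\tau\tau')^2$ and
\begin{equation}
(1+\tau^2)^2(1-G)=\frac{\tau}{144}\Big[5(3-5\tau)^2(8-3\tau)+\tau(6-22\tau+27\tau^2)\Big].
\end{equation}
The last quadratic has negative discriminant, so $G\leq1$ on $[0,1]$. By Eq.~(\ref{FG}), at $p=1$,
\begin{equation}
\Lambda\leq\frac{13-11\sqrt2}{5}-2c^2+\frac{11}{5}(1+\sqrt2)y-\Big(3-\frac{5F}{16}\Big)y^2 .
\end{equation}
Maximizing over $y$, we see that $\sup\Lambda<2.185$ provided that
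\begin{equation}
\label{need}
(9.6-F)(1.348+c^2)>11.284\qquad(0\leq c\leq1).
\end{equation}

Using $(1+c)\tau=s$ and $(1+c)\tau^2=1-c$, we find
\begin{equation}
F=\frac{3251}{832}+\frac{163}{416}c+\frac{31}{64}c^2-\frac{147-61c}{52}\,s .
\end{equation}
Since $s(1+c^2/2)\leq1$, we have $s\geq(1-c^2)(1+c^2/2)$. Inserting this and rounding the coefficients upward gives
\begin{equation}
F\leq1.081+1.565c+1.898c^2-0.586c^3+1.414c^4-0.586c^5 .
\end{equation}
The left side of Eq.~(\ref{need}) minus the right side is therefore at least
\begin{equation}
\tilde q(c)=0.199-2.11c+5.96c^2-0.776c^3-3.805c^4+1.375c^5-1.414c^6+0.586c^7 .
\end{equation}

For $c\leq1/5$ we have $\tilde q\geq0.199-2.11c+5.65c^2$, which is positive because its discriminant is negative. On $[0,1]$,
\begin{equation}
\tilde q'''=-4.656-c(91.32-82.5c)-c^3(169.68-123.06c)<0,
\end{equation}
so $\tilde q'$ is concave. As $\tilde q'(1/5)>0.06$, the derivative can change sign on $[1/5,1]$ only once, from positive to negative. The minimum on that interval is thus at an endpoint. Both $\tilde q(1/5)$ and $\tilde q(1)=0.015$ are positive, which proves Eq.~(\ref{need}) and hence Eq.~(\ref{Vmax}).

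\end{document}
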